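\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Inhomogeneous $q$-Whittaker polynomials: an elementary proof of the ring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Gunna and Yeliussizov that inhomogeneous $q$-Whittaker functions span a bialgebra. Starting from the branching formula, it uses one telescoping sum and the diagonalization of a triangular matrix. No Cauchy identities, dual families or Yang--Baxter equations are needed. The same method shows that this bialgebra is a polynomial ring with explicit free generators.
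\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
This paper concerns the multiplication of {\it inhomogeneous $q$-Whittaker polynomials} $\ff_\lambda$. They belong to the multiparameter family of Borodin and Korotkikh \cite{BK}, and were studied through solvable lattice models by Gunna, Wheeler and Zinn-Justin \cite{GWZJ}. The terms of least degree in $\ff_\lambda$ form a $q$-Whittaker polynomial, and setting $q=0$ gives a stable Grothendieck polynomial.

In infinitely many variables, $\ff_\lambda$ is a series of unbounded degree for $\lambda\neq\varnothing$, so degree considerations do not force the expansion of $\ff_\mu\ff_\nu$ in the same family to terminate. The {\it ring theorem} of Gunna and Yeliussizov \cite{GY} says that it does. Their study of positive specializations, which we do not revisit, is built on this theorem. Our purpose is to prove the ring theorem directly from the definition of $\ff_\lambda$.

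\subsection{Summary of main results}
The paper has two parts.

\medskip

{\bf Ring theorem.} We prove the full theorem, including its statements about skew functions and the coproduct, with all coefficients in $\mathbb{Z}[q]$. The proof quotes no results about symmetric functions or lattice models. Even the symmetry of $\ff_\lambda$ is obtained along the way.

\medskip

{\bf Free generators.} As a byproduct, we show that the span of the $\ff_\lambda$ over $\mathbb{R}(q)$ is a polynomial ring. The first part does not depend on this.

\subsection{Inhomogeneous $q$-Whittaker polynomials}
In one variable, the skew polynomials are
\begin{equation}\label{eq:one}
\ff_{\lambda/\mu}(x):=\mathbf{1}_{\mu\prec\lambda}\,x^{|\lambda|-|\mu|}
\prod_{r=1}^{\ell(\lambda)}(x;q)_{\mu_r-\lambda_{r+1}}\,
\frac{(q;q)_{\lambda_r-\lambda_{r+1}}}{(q;q)_{\lambda_r-\mu_r}\,(q;q)_{\mu_r-\lambda_{r+1}}}.
\end{equation}
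Further variables are added one at a time by the branching formula
\begin{equation}\label{eq:branch}
\ff_{\lambda/\mu}(x_1,\dots,x_n):=\sum_\nu \ff_{\lambda/\nu}(x_n)\,\ff_{\nu/\mu}(x_1,\dots,x_{n-1}).
\end{equation}
Since $\ff_{\lambda/\mu}(0)=\mathbf{1}_{\lambda=\mu}$, these polynomials are the truncations of a single power series $\ff_{\lambda/\mu}$ in $\xx=(x_1,x_2,\dots)$. We put $\ff_\lambda:=\ff_{\lambda/\varnothing}$.

\subsection{Ring theorem}
Let $\hat\Lambda$ be the ring of all symmetric power series in $\xx$ over $\mathbb{R}(q)$.

\begin{thm}[\cite{GY}; Theorem~\ref{thm:ring}]\label{thm:intro}
(i) The series $\ff_\lambda$ are linearly independent, and each product $\ff_\mu\ff_\nu$ is a finite linear combination of them. Thus
$$
\Gamma^q:=\bigoplus_\lambda \mathbb{R}(q)\cdot\ff_\lambda
$$
is a subring of $\hat\Lambda$.

(ii) Every $\ff_{\lambda/\mu}$ lies in $\Gamma^q$, and the coproduct
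$$
\Delta(\ff_\lambda)=\sum_\mu\ff_{\lambda/\mu}\otimes\ff_\mu
$$
turns $\Gamma^q$ into a commutative and cocommutative bialgebra.
\end{thm}

The case $q=0$ is due to Buch \cite{Buch}, who derived it from a Littlewood--Richardson rule. Yeliussizov \cite{Yel} later reproved that case using Cauchy identities. For general $q$, the only earlier proof known to us is the one in \cite{GY}. It brings in three further families (the interpolation $q$-Whittaker polynomials and two kinds of inhomogeneous Hall--Littlewood functions) and three skew Cauchy identities, which come from Yang--Baxter type relations \cite{BK,Kor,GWZJ}.

Our proof runs as follows. Give the $r$-th row its own parameter $b_r$, by replacing $(x;q)_{\mu_r-\lambda_{r+1}}$ in \eqref{eq:one} with $(b_rx;q)_{\mu_r-\lambda_{r+1}}$. The deformed series indexed by partitions with at most $k$ columns and $L$ rows then span the same space as the products
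\begin{equation}\label{eq:products}
E_{m_1}(b_1)\cdots E_{m_L}(b_L),\quad m_1+\dots+m_L\le k,
\qquad\text{where}\quad E_m(z):=\prod_{i\ge1}(zx_i;q)_m .
\end{equation}
Two such products in {\it disjoint} sets of parameters multiply to a third one. So we deform $\ff_\mu$ and $\ff_\nu$ with disjoint parameters, multiply, and set all parameters back to $1$.

Several ingredients have appeared before. The deformed polynomials are the case $a_i=0$ of the polynomials of \cite{BK}, normalized as in \cite{Muc}. The products \eqref{eq:products} occur in Korotkikh's work on interpolation \cite{Kor}, where it is shown that, in $n$ variables, the multiparameter polynomials form a basis of the span of such products; see also the introduction of \cite{Muc}. Proposition~\ref{prop:basis} is a version of that fact for a rectangle, with an elementary proof. The matrices $H$ and $T(x)$ used below are, up to normalization, the generator of the $q$-boson process of Sasamoto and Wadati \cite{SW} with site-dependent rates, and its discrete time version from Borodin and Corwin \cite{BC}. Commutation relations like Lemma~\ref{lem:commute} are familiar in integrable systems; compare \cite{GLO} and \cite[Proposition~5.7]{OP}. Deforming a problem until it becomes diagonal is also the principle behind equivariant localization in Schubert calculus. What we add is the observation that concatenating the parameters yields the ring theorem, together with a direct proof of everything this requires.

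\subsection{Free generators}
Define series $a_{m,j}\in\hat\Lambda$ by the Taylor expansion
\begin{equation}\label{eq:taylor}
E_m(z)=\sum_{j\ge0}a_{m,j}\,(z-1)^j .
\end{equation}
This makes sense because the coefficient of each monomial in $\xx$ is a polynomial in $z$.

\begin{thm}[Theorem~\ref{thm:free}]
The $\mathbb{R}(q)$-algebra $\Gamma^q$ is the polynomial ring on the free generators $a_{m,j}$, where $m\ge1$ and $j\ge0$.
\end{thm}

Whether $\Gamma^q$ is a polynomial ring was left open in \cite{GY}. Adilzhan, Amanov and Yeliussizov \cite{AAY} recently proved that Buch's ring, which corresponds to $q=0$, is not a polynomial ring over $\mathbb{Z}$, and they asked about the structure of its $q$-analogue.

\section{Preliminaries}

\subsection{Notation}
Partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ are padded with zeros. Their size and length are $|\lambda|$ and $\ell(\lambda)$. We write $\mu\subseteq\lambda$ if $\mu_r\le\lambda_r$ for all $r$, and $\mu\prec\lambda$ if $\lambda_{r+1}\le\mu_r\le\lambda_r$ for all $r$. Let
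$$
\PP(k,L):=\{\lambda:\lambda_1\le k,\ \ell(\lambda)\le L\},
\qquad (x;q)_m:=\prod_{i=0}^{m-1}(1-xq^i).
$$
The letters $q,b_1,b_2,\dots$ are independent indeterminates. We set $R:=\mathbb{Z}[q,b_1,b_2,\dots]$ and let $K$ be the fraction field of $R$.

\subsection{Polynomials with row parameters}
For integers $i,j$ put
$$
w_r(i,j):=x^i\,(b_rx;q)_j\,\frac{(q;q)_{i+j}}{(q;q)_i\,(q;q)_j}\in R[x]\qquad\text{if } i,j\ge0,
$$
and $w_r(i,j):=0$ otherwise. For all integers $i,j$ we have
\begin{align}
x\,(1-q^{i+j})\,w_r(i-1,j)&=(1-q^i)\,w_r(i,j),\label{eq:wi}\\
(1-q^{j+1})\,w_r(i,j+1)&=(1-b_rxq^j)(1-q^{i+j+1})\,w_r(i,j).\label{eq:wj}
\end{align}
When all arguments of $w_r$ are nonnegative, these are read off from the formula. In the remaining cases both sides vanish.

\begin{defn}
Let $\bb=(b_1,\dots,b_L)$. For partitions $\lambda,\mu$ of length at most $L$, set
\begin{equation}\label{eq:oneb}
\ff^{\bb}_{\lambda/\mu}(x):=\prod_{r=1}^L w_r(\lambda_r-\mu_r,\ \mu_r-\lambda_{r+1}).
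\end{equation}
As before, the branching formula \eqref{eq:branch} produces power series $\ff^{\bb}_{\lambda/\mu}$ and $\ff^{\bb}_\lambda:=\ff^{\bb}_{\lambda/\varnothing}$ in $\xx$.
\end{defn}

These series have coefficients in $R$. At $b_1=\dots=b_L=1$ they become $\ff_{\lambda/\mu}$ and $\ff_\lambda$, for any admissible $L$.

\begin{ex}\label{ex:small}
In two variables, with $e_1=x_1+x_2$ and $e_2=x_1x_2$, we have
\begin{gather*}
\ff^{\bb}_{(1)}=e_1-b_1e_2,\qquad \ff^{\bb}_{(1,1)}=e_2,\qquad
\ff^{\bb}_{(2,1)}=e_1e_2-b_1e_2^2,\qquad \ff^{\bb}_{(2,2)}=e_2^2,\\
\ff^{\bb}_{(2)}=e_1^2-(1-q)e_2-(1+q)b_1e_1e_2+qb_1^2e_2^2 .
\end{gather*}
\end{ex}

Order the monomials $\xx^\alpha$ by increasing degree, and within each degree by lexicographically decreasing $\alpha$.

\begin{prop}\label{prop:lead}
The first monomial of $\ff^{\bb}_\lambda$ is $\xx^\lambda$, and its coefficient is $1$. Consequently, the $\ff^{\bb}_\lambda$ are linearly independent over $K$. Moreover, if a finite sum $\sum_\lambda c_\lambda\ff^{\bb}_\lambda$ with $c_\lambda\in K$ is a series with coefficients in $R$, then all $c_\lambda$ lie in $R$.
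\end{prop}

\begin{proof}
Let $n\ge\ell(\lambda)$. The polynomial $\ff^{\bb}_\lambda(x_1,\dots,x_n)$ is a sum over chains $\varnothing=\lambda^0\prec\dots\prec\lambda^n=\lambda$. A chain contributes $\xx^\alpha$, where $\alpha_i=|\lambda^i|-|\lambda^{i-1}|$, times a product of $q$-binomial coefficients, plus terms of degree greater than $|\lambda|$. Since $\lambda^i\subseteq\lambda$ has at most $i$ rows,
$$
\alpha_1+\dots+\alpha_i\le\lambda_1+\dots+\lambda_i .
$$
Equality for all $i$ holds only for the chain $\lambda^i=(\lambda_1,\dots,\lambda_i)$, whose $q$-binomial coefficients all equal $1$. This proves the first claim.

The coefficient of $\xx^\lambda$ in a finite sum $\sum_\kappa c_\kappa\ff^{\bb}_\kappa$ is therefore $c_\lambda$ plus an $R$-linear combination of those $c_\kappa$ for which $\xx^\kappa$ precedes $\xx^\lambda$. The other two claims follow by induction.
\end{proof}

\section{Ring Theorem}
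We prove Theorem~\ref{thm:intro} in the following more precise form. The bounds on $\lambda$ in part $(a)$ also follow from the argument of \cite{GY}.

\begin{thm}\label{thm:ring}
The series $\ff_{\lambda/\mu}$ are symmetric and have the following properties.
\begin{enumerate}
\item[$(a)$] The product $\ff_\mu\ff_\nu$ is a $\mathbb{Z}[q]$-linear combination of the finitely many $\ff_\lambda$ with
$$\lambda_1\le\mu_1+\nu_1,\qquad \ell(\lambda)\le\ell(\mu)+\ell(\nu).$$
\item[$(b)$] The $\ff_\lambda$ are a basis of a subring $\Gamma^q$ of $\hat\Lambda$.
\item[$(c)$] The series $\ff_{\lambda/\mu}$ is a $\mathbb{Z}[q]$-linear combination of the $\ff_\nu$ with $\nu\in\PP(\lambda_1,\ell(\lambda))$. With the coproduct $\Delta(\ff_\lambda)=\sum_\mu\ff_{\lambda/\mu}\otimes\ff_\mu$, the ring $\Gamma^q$ is a commutative and cocommutative bialgebra.
\end{enumerate}
\end{thm}

\subsection{A commutation relation}
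Fix $k$ and $L$, and let $\eps_1,\dots,\eps_L$ be the standard basis of $\mathbb{Z}^L$. Define square matrices $T=T(x)$ and $H$, indexed by $\PP(k,L)$, by
$$
T_{\lambda,\mu}:=\ff^{\bb}_{\lambda/\mu}(x),\qquad
H_{\lambda,\lambda}:=\sum_{r=1}^L b_r\,q^{\lambda_r-\lambda_{r+1}},\qquad
H_{\lambda,\lambda-\eps_r}:=1-q^{\lambda_r-\lambda_{r+1}},
$$
all other entries of $H$ being zero. Up to adding a scalar matrix, $H$ is just $(1-q)\,T'(0)$. The next lemma is the only computation in the proof.

\begin{lem}\label{lem:commute}
We have $H\,T(x)=T(x)\,H$.
\end{lem}

\begin{proof}
Use the product \eqref{eq:oneb} to define $T_{\lambda,\mu}$ for all $\lambda,\mu\in\mathbb{Z}^L$, with $\lambda_{L+1}=\mu_{L+1}=0$. It vanishes unless $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_L\ge0$. Now fix $\lambda,\mu\in\PP(k,L)$, and put
$$
i_r=\lambda_r-\mu_r,\qquad j_r=\mu_r-\lambda_{r+1},\qquad s_r=q^{i_r},\qquad t_r=q^{j_r},\qquad s_{L+1}=1 .
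$$
Then $q^{\lambda_r-\lambda_{r+1}}=s_rt_r$ and $q^{\mu_r-\mu_{r+1}}=s_{r+1}t_r$, so
\begin{equation}\label{eq:comm}
x\,(HT-TH)_{\lambda,\mu}=\sum_{r=1}^L\Big(A_r-B_r+b_rxt_r\,(s_r-s_{r+1})\,T_{\lambda,\mu}\Big),
\end{equation}
where
$$
A_r:=x\,(1-s_rt_r)\,T_{\lambda-\eps_r,\,\mu},\qquad B_r:=x\,(1-qs_{r+1}t_r)\,T_{\lambda,\,\mu+\eps_r}.
$$
(If $\lambda-\eps_r$ or $\mu+\eps_r$ is outside $\PP(k,L)$, the corresponding term is zero.) Set $A_{L+1}:=0$ and
$$
U_r:=\frac{w_r(i_r,j_r+1)}{1-qs_rt_r}\prod_{p\ne r}w_p(i_p,j_p)\qquad(1\le r\le L).
$$
The denominator is nonzero because $i_r+j_r\ge0$.

Subtracting $\eps_r$ from $\lambda$ lowers $i_r$ by one and, if $r>1$, raises $j_{r-1}$ by one. Adding $\eps_r$ to $\mu$ lowers $i_r$ and raises $j_r$ by one. Hence \eqref{eq:wi} gives
$$
A_1=(1-s_1)\,T_{\lambda,\mu},\qquad
A_{r+1}=(1-s_{r+1})(1-qs_rt_r)\,U_r,\qquad
B_r=(1-s_r)(1-qs_{r+1}t_r)\,U_r ,
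$$
where the middle formula reads $0=0$ for $r=L$. Subtracting and using \eqref{eq:wj}, we get
$$
A_{r+1}-B_r=(s_r-s_{r+1})(1-qt_r)\,U_r=(s_r-s_{r+1})(1-b_rxt_r)\,T_{\lambda,\mu}.
$$
The right side of \eqref{eq:comm} therefore equals
\[
\Big(1-s_1+\sum_{r=1}^L(s_r-s_{r+1})\Big)\,T_{\lambda,\mu}=0.\qedhere
\]
\end{proof}

\subsection{A factorized basis}
For $\bb=(b_1,\dots,b_L)$, let
$$
V_k(\bb):=\operatorname{span}_K\big\{E_{m_1}(b_1)\cdots E_{m_L}(b_L)\ :\ m_r\ge0,\ m_1+\dots+m_L\le k\big\},
$$
with $E_m(z)$ as in \eqref{eq:products}. All elements of $V_k(\bb)$ are symmetric in $\xx$. The rule $m_r=\kappa_r-\kappa_{r+1}$ is a bijection between the partitions $\kappa\in\PP(k,L)$ and the tuples $(m_1,\dots,m_L)$ above.

\begin{prop}\label{prop:basis}
We have $\ff^{\bb}_{\lambda/\mu}\in V_k(\bb)$ for all $\lambda,\mu\in\PP(k,L)$. The series $\ff^{\bb}_\lambda$ with $\lambda\in\PP(k,L)$ form a basis of $V_k(\bb)$.
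\end{prop}

\begin{proof}
List $\PP(k,L)$ in order of increasing size, so that $H$ and $T(x)$ are lower triangular. The diagonal entries $\sum_r b_rq^{\kappa_r-\kappa_{r+1}}$ of $H$ are pairwise distinct. Hence there is a lower unitriangular matrix $C$ over $K$ such that $C^{-1}HC$ is diagonal, with these distinct entries. By Lemma~\ref{lem:commute}, the matrix $C^{-1}T(x)C$ commutes with $C^{-1}HC$, so it is diagonal as well. By triangularity its diagonal entries are those of $T(x)$, namely
$$
T(x)_{\kappa,\kappa}=\prod_{r=1}^L(b_rx;q)_{\kappa_r-\kappa_{r+1}} .
$$
The branching formula says that $\ff^{\bb}_{\lambda/\mu}(x_1,\dots,x_n)$ is the $(\lambda,\mu)$ entry of $T(x_n)\cdots T(x_1)$. Since $C$ does not depend on $x$, we obtain
$$
\ff^{\bb}_{\lambda/\mu}=\sum_{\kappa\in\PP(k,L)}C_{\lambda,\kappa}\,(C^{-1})_{\kappa,\mu}\prod_{r=1}^LE_{\kappa_r-\kappa_{r+1}}(b_r)
$$
in any finite number of variables, and hence as power series. This proves the first claim. The second follows because $\dim V_k(\bb)\le|\PP(k,L)|$ and the $\ff^{\bb}_\lambda$ are linearly independent by Proposition~\ref{prop:lead}.
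\end{proof}

\begin{cor}\label{cor:spec}
Suppose that $f\in V_k(b_1,\dots,b_L)$ is a series with coefficients in $R$. Then setting all $b_r=1$ turns $f$ into a $\mathbb{Z}[q]$-linear combination of the $\ff_\lambda$ with $\lambda\in\PP(k,L)$.
\end{cor}

\begin{proof}
Expand $f$ in the basis of Proposition~\ref{prop:basis}. By Proposition~\ref{prop:lead} the coefficients of this expansion lie in $R$, so we may set all $b_r=1$ in it.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By Proposition~\ref{prop:basis} the series $\ff^{\bb}_{\lambda/\mu}$ are symmetric, and hence so are their specializations $\ff_{\lambda/\mu}$.

\medskip
\noindent\textit{Proof of $(a)$.}
Let $l=\ell(\mu)$ and $L=\ell(\mu)+\ell(\nu)$. Split $\bb=(b_1,\dots,b_L)$ into $\bb'=(b_1,\dots,b_l)$ and $\bb''=(b_{l+1},\dots,b_L)$. Proposition~\ref{prop:basis}, applied to each of the two lists, gives
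$$
\ff^{\bb'}_\mu\cdot\ff^{\bb''}_\nu\ \in\ V_{\mu_1}(\bb')\cdot V_{\nu_1}(\bb'')\ \subseteq\ V_{\mu_1+\nu_1}(\bb),
$$
where the inclusion is immediate from the definition of these spaces. Now apply Corollary~\ref{cor:spec}.

\medskip
\noindent\textit{Proof of $(b)$.}
By Proposition~\ref{prop:lead} the first monomial of $\ff_\lambda$ is $\xx^\lambda$, so the $\ff_\lambda$ are linearly independent over $\mathbb{R}(q)$. Their span contains $\ff_\varnothing=1$ and is closed under multiplication by $(a)$.

\medskip
\noindent\textit{Proof of $(c)$.}
If $\mu\not\subseteq\lambda$, then $\ff_{\lambda/\mu}=0$. Otherwise, the first claim is Corollary~\ref{cor:spec} applied to $\ff^{\bb}_{\lambda/\mu}\in V_{\lambda_1}(b_1,\dots,b_{\ell(\lambda)})$.

The map $f\otimes g\mapsto f(\xx)g(\yy)$ embeds $\Gamma^q\otimes\Gamma^q$ in the ring of power series in two sets of variables. Branching and symmetry give the finite sum
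$$
\ff_\lambda(\xx,\yy)=\sum_{\mu\subseteq\lambda}\ff_{\lambda/\mu}(\xx)\,\ff_\mu(\yy).
$$
Thus $\Delta:\Gamma^q\to\Gamma^q\otimes\Gamma^q$ is the substitution $f\mapsto f(\xx,\yy)$. On symmetric series this substitution is multiplicative, coassociative and cocommutative, and the homomorphism $f\mapsto f(0,0,\dots)$ is a counit for it.
\end{proof}

\begin{ex}
Take $\mu=\nu=(1)$. Only partitions in $\PP(2,2)$ can occur in the product, so the coefficients can be found in two variables. Example~\ref{ex:small} gives
$$
\ff^{(b_1)}_{(1)}\,\ff^{(b_2)}_{(1)}=\ff^{\bb}_{(2)}+(1-q)\,\ff^{\bb}_{(1,1)}+(qb_1-b_2)\,\ff^{\bb}_{(2,1)} .
$$
At $b_1=b_2=1$ this is the expansion of $\ff_{(1)}^2$ computed in \cite{GY}.
\end{ex}

\begin{rmk}
The expansions in $(a)$ and $(c)$ are identities over $\mathbb{Z}[q]$, so they remain valid for every numerical value of $q$, even where $H$ has repeated eigenvalues. In particular, $q=0$ recovers Buch's theorem \cite{Buch} that stable Grothendieck polynomials span a bialgebra.
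\end{rmk}

\section{Free generators}
Proposition~\ref{prop:basis} also determines the structure of $\Gamma^q$. Recall the Taylor coefficients $a_{m,j}$ of $E_m(z)$ at $z=1$ from \eqref{eq:taylor}.

\begin{thm}\label{thm:free}
The series $a_{m,j}$ with $m\ge1$ and $j\ge0$
\begin{enumerate}
\item[$(a)$] belong to $\Gamma^q$,
\item[$(b)$] generate $\Gamma^q$ as an $\mathbb{R}(q)$-algebra, and
\item[$(c)$] are algebraically independent over $\mathbb{R}(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
\noindent\textit{Proof of $(a)$.}
The divided difference
$$
\sum_{r=1}^{j+1}E_m(b_r)\prod_{\substack{1\le p\le j+1\\ p\ne r}}\frac{1}{b_r-b_p}
$$
of $E_m(z)$ lies in $V_m(b_1,\dots,b_{j+1})$. The same divided difference of $z^d$ is the complete homogeneous polynomial $h_{d-j}(b_1,\dots,b_{j+1})$, whose value at $(1,\dots,1)$ is $\binom dj$. So the displayed series has coefficients in $R$ and specializes to $a_{m,j}$. Now apply Corollary~\ref{cor:spec}.

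\medskip
\noindent\textit{Proof of $(b)$.}
By Proposition~\ref{prop:basis} there is a nonzero $D\in R$ such that $D\,\ff^{\bb}_\lambda$ is an $R$-linear combination of products $E_{m_1}(b_1)\cdots E_{m_L}(b_L)$. Expand this identity in the variables $u_r=b_r-1$. Choose a monomial of least degree in these variables that occurs in $D$, and compare its coefficients on the two sides. On one side we get $\ff_\lambda$ times a nonzero element of $\mathbb{Z}[q]$. On the other we get a polynomial in the $a_{m,j}$ over $\mathbb{Z}[q]$.

\medskip
\noindent\textit{Proof of $(c)$.}
Suppose that a polynomial $P$ vanishes on the $a_{m,j}$ with $1\le m\le M$ and $0\le j<J$. Let $\Bbbk$ be an algebraic closure of $\mathbb{R}(q)$, and choose any $\alpha_{m,j}\in\Bbbk$ with all $\alpha_{m,0}\ne0$. The polynomials $g_0=1$ and $g_m=\sum_{j<J}\alpha_{m,j}(z-1)^j$ are units modulo $(z-1)^J$. Since the points $0,1,q,\dots,q^{M-1}$ are distinct, the Chinese remainder theorem provides $f\in\Bbbk[z]$ with
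$$
f(0)=1,\qquad f(q^{m-1}z)\equiv g_m/g_{m-1}\pmod{(z-1)^J}\qquad(1\le m\le M).
$$
Write $f(z)=\prod_{i=1}^n(1-\xi_iz)$. In $n$ variables each $a_{m,j}$ is a polynomial, so we may substitute $\xx=(\xi_1,\dots,\xi_n,0,0,\dots)$. This sends $E_m(z)$ to $f(z)f(qz)\cdots f(q^{m-1}z)\equiv g_m$, and hence sends $a_{m,j}$ to $\alpha_{m,j}$. Thus $P$ vanishes at every point with all $\alpha_{m,0}\ne0$, which forces $P=0$.
\end{proof}

\begin{rmk}
The proofs use only that $1,q,q^2,\dots$ are pairwise distinct. Theorem~\ref{thm:free} therefore also holds for each fixed real $q\notin\{0,1,-1\}$, with $\mathbb{R}$ in place of both $\mathbb{Z}[q]$ and $\mathbb{R}(q)$.
\end{rmk}

\section{Some open questions}

\subsection{Structure constants with row parameters}
The coefficients of $\ff^{\bb'}_\mu\ff^{\bb''}_\nu$ in the basis $\{\ff^{\bb}_\lambda\}$ are polynomials in $q$ and $\bb$ that refine the structure constants of $\Gamma^q$. Do they admit a combinatorial rule? At $b_r=1$, such a rule would answer a question from \cite{GY}.

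\subsection{Roots of unity}
Theorem~\ref{thm:ring} specializes to every $q$, but the proof of Theorem~\ref{thm:free} breaks down when $q$ is a root of unity. Can the ring be described by generators and relations in that case?

\end{document}
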